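\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathscr S}
\def\Sz{\cS_\zeta}
\def\So{\cS^\bullet}
\def\Cz{\mathcal C_\zeta}
\def\KF{K_\zeta(F)}
\def\ZF{Z_\zeta(F)}
\def\tKF{\tilde K_\zeta(F)}
\def\tZF{\tilde Z_\zeta(F)}
\def\tA{\tilde A}
\def\tB{\tilde B}
\def\tZ{\tilde Z}
\def\bF{\bar F}
\def\bn{\mathbf n}
\def\bt{\mathbf t}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bd{\boldsymbol\delta}
\def\al{\alpha}
\def\la{\langle}
\def\ra{\rangle}
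\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Density and dimension of the skein algebra]{Density and Dimension in the Kauffman Bracket Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frohman, Kania-Bartoszynska and L\^e computed the dimension over its center of the Kauffman bracket skein algebra of a finite type surface at a root of unity. We give a short proof of their formula, the same for open and closed surfaces and valid at every root of unity. It combines two counts of simple diagrams with the double centralizer theorem. It needs neither a description of the center nor a formula for the lead term of a general product. We also recover their trace formula, their description of the center, and their splitting theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

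Let $\KF$ be the Kauffman bracket skein algebra of a finite type surface $F$ at a root of unity $\zeta$, and let $\ZF$ be its center. Write $\tZF$ for the fraction field of $\ZF$ and put $\tKF=\KF\otimes_{\ZF}\tZF$. The dimension of $\tKF$ over $\tZF$, denoted by $\dim_{\ZF}\KF$, is the square of the dimension of a generic irreducible representation of $\KF$ \cite{FKL1}. Our main goal is a short proof of the following theorem of Frohman, Kania-Bartoszynska and L\^e \cite{FKL2}.

\begin{thm}[See Theorem \ref{thm.dim}]\label{thm.1}
Let $F$ have genus $g$, $p$ punctures and negative Euler characteristic, and let $m=\ord(\zeta^4)$. Then $\dim_{\ZF}\KF=N^2$, where
\[
N=\begin{cases} m^{3g-3+p} & \text{if } \ord(\zeta)\not\equiv 0 \pmod 4,\\
2^g\, m^{3g-3+p} & \text{if } \ord(\zeta)\equiv 0 \pmod 4.\end{cases}
\]
\end{thm}

In \cite{FKL2} the upper bound comes from counting lattice points, and most of the work goes into the lower bound. That bound rests on the description of the center in \cite{FKL1} and on formulas for the lead term of a product of two diagrams. On a closed surface the formula applies only to triangular diagrams, and the authors develop stable Dehn--Thurston coordinates to get around this. Bloomquist, Karuo and L\^e \cite{BKL} later obtained a product formula for all diagrams by modifying the coordinates and gluing quantum traces of pairs of pants; see also \cite{FKL3}. Another way to reach a quantum torus is the embedding of Detcherry and Santharoubane \cite{DS}, which is computed from fusion rules and is studied at roots of unity in \cite{Yuan}.

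We use no such model of the multiplication. Filter the skein algebra by the length of diagrams, and define the \emph{density} $\rho(V)$ of a subspace $V$ to be the limiting fraction of the filtration that it occupies. Put $d=\dim_{\ZF}\KF$. For a purely algebraic reason, a subspace of dimension $s$ over the center has density exactly $s/d$. Let $E\subset\tKF$ be the field generated over the center by a pants decomposition, and let $E'$ be its centralizer. Resolving crossings in an annulus shows that the center is large and that $E'$ is small:
\[
\frac1d=\rho(\text{center})\ge\frac1{N^2},\qquad \frac1{\dim E}=\rho(E')\le\frac1N .
\]
Since $d\ge(\dim E)^2$, it follows that $d=N^2$.

The same inequalities give $\dim E=N$, and this determines the reduced trace. Let $\cS$ be the set of isotopy classes of simple diagrams. The Chebyshev basis $\{T(\al)\mid\al\in\cS\}$ of $\KF$ and the subset $\Sz\subset\cS$ are defined in Section \ref{sec.cheb}.

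\begin{thm}[See Theorem \ref{thm.trace}]\label{thm.2}
On any finite type surface, the reduced trace of $T(\al)$ equals $T(\al)$ for $\al\in\Sz$ and vanishes for all other $\al\in\cS$.
\end{thm}

Thus the description of $\ZF$ in \cite{FKL1} becomes a corollary. Theorem \ref{thm.2} is due to \cite{FKL2}. So is the next result, which was first proved in \cite{FK} for punctured surfaces under a restriction on $\zeta$. For a pants decomposition $\cP$, let $\Cz(\cP)$ be the $\tZF$-subalgebra of $\tKF$ generated by its curves.

\begin{thm}[See Theorem \ref{thm.split}]\label{thm.3}
If $F$ has negative Euler characteristic, then it has pants decompositions $\cP$ and $\cQ$, independent of $\zeta$, for which multiplication
\[
\Cz(\cP)\otimes_{\tZF}\Cz(\cQ)\longrightarrow\tKF
\]
is bijective. Each factor is a maximal commutative subalgebra of $\tKF$.
\end{thm}

From skein theory we quote only that the simple diagrams form a basis and that $\KF$ has no zero divisors. Both facts hold for every non-zero $\zeta$, and both are also used in \cite{FKL2}. Beyond these we use the classical Dehn--Thurston theorem and textbook ring theory.

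Several ingredients have earlier sources. The easy half of Proposition \ref{r.density}, and its combination with a lattice count, come from \cite{FKL2}. The other half is a filtered form of the classical embedding of a prime PI ring in a free module over its center \cite{Fo}. Ranks are compared through growth in, for example, \cite{SZ}. The central Chebyshev elements were discovered by Bonahon and Wong \cite{BW}, and the proof we include is L\^e's \cite{Le}. Commutators with loops are used to constrain central elements in \cite{PS,FKL1}. The double centralizer theorem is used to compute PI degrees of quantum graph algebras in \cite{BFR}.

Section \ref{sec.alg} relates density to dimension, and Section \ref{sec.skein} collects what we need about diagrams. Theorem \ref{thm.1} is proved in Section \ref{sec.dim}. Sections \ref{sec.trace} and \ref{sec.split} deduce Theorems \ref{thm.2} and \ref{thm.3}.

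\section{Division algebras, filtrations, density}\label{sec.alg}

In this section we show that dimension over the center can be read off from any filtration of slow growth.

\subsection{Notations and conventions}
We include $0$ in $\BN$ and write $\BZ_2=\BZ/2\BZ$. Let $k$ be a field, and let $A$ be a $k$-algebra which is a domain. Denote its center by $Z$ and the fraction field of $Z$ by $\tZ$. Then $\tA=A\otimes_Z\tZ$ is a domain containing $A$, its center is $\tZ$, and $\tZ\cap A=Z$.

If $d=\dim_{\tZ}\tA$ is finite, then $\tA$ is a division algebra and the following standard facts apply \cite[Chapter 12]{Pi}.
\begin{itemize}
\item[(A1)] Every $\tZ$-linear map $\tA\to\tA$ has the form $x\mapsto\sum_j b_jxc_j$ with $b_j,c_j\in\tA$.
\item[(A2)] (Double centralizer theorem.) If $E\supset\tZ$ is a subfield of $\tA$ with centralizer $E'$, then $\dim_{\tZ}E\cdot\dim_{\tZ}E'=d$.
\end{itemize}

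\subsection{Density}
Suppose $A$ is the union of finite-dimensional $k$-subspaces $A_0\subset A_1\subset\cdots$ such that
\begin{equation}\label{eq.slow}
A_LA_{L'}\subset A_{L+L'}\qquad\text{and}\qquad\lim_{L\to\infty}\frac{\dim_kA_{L+1}}{\dim_kA_L}=1 .
\end{equation}
For a $k$-subspace $V\subset\tA$ put $V_L=V\cap A_L$. The \emph{density} of $V$ is
\[
\rho(V)=\lim_{L\to\infty}\frac{\dim_kV_L}{\dim_kA_L},
\]
when this limit exists. By \eqref{eq.slow}, shifting $L$ by a constant in the numerator does not change the limit.

\begin{prop}\label{r.density}
Suppose $Z$ contains a subspace of positive density. Then $d=\dim_{\tZ}\tA$ is finite, and every $\tZ$-subspace $V\subset\tA$ has density
\[
\rho(V)=\frac{\dim_{\tZ}V}{d}.
\]
\end{prop}

\begin{proof}
If $a_1,\dots,a_s\in V_u$ are linearly independent over $\tZ$, then $V_L$ contains the direct sum of the spaces $Z_{L-u}\,a_i$. Hence
\begin{equation}\label{eq.low}
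s\dim_kZ_{L-u}\le\dim_kV_L .
\end{equation}
For $V=\tA$, this inequality and the hypothesis bound $s$. So $d$ is finite.

Now let $s=\dim_{\tZ}V$. After clearing denominators in a basis of $V$, we have \eqref{eq.low} for some $u$. Choose $\tZ$-linear forms $f_1,\dots,f_s:\tA\to\tZ$ such that $(f_1,\dots,f_s)$ is injective on $V$. By (A1),
\[
f_i(x)=\sum_jb_{ij}\,x\,c_{ij}.
\]
Multiplying the $f_i$ by a non-zero element of $Z$ and enlarging $u$, we may assume that all $b_{ij}$ and $c_{ij}$ lie in $A_u$. Then $f_i$ maps $A_L$ into $\tZ\cap A_{L+2u}=Z_{L+2u}$. Hence
\begin{equation}\label{eq.up}
\dim_kV_L\le s\dim_kZ_{L+2u}.
\end{equation}
Taking $V=\tA$ in \eqref{eq.low} and \eqref{eq.up} gives $\rho(Z)=1/d$. For general $V$, the two inequalities then give $\rho(V)=s/d$.
\end{proof}

\section{Skein algebra and simple diagrams}\label{sec.skein}

In this section we recall the definitions, count simple diagrams, and compute the product of a diagram with a loop.

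\subsection{The skein algebra}
A \emph{finite type surface} $F$ is the complement of $p\ge0$ points in a closed connected oriented surface $\bF$ of genus $g$. A \emph{loop} is a simple closed curve that bounds no disk in $F$. It is \emph{peripheral} if it bounds a once-punctured disk. A \emph{simple diagram} is a finite, possibly empty, union of disjoint loops. Let $\cS$ be the set of isotopy classes of simple diagrams, and let $\So\subset\cS$ consist of those without peripheral components. A diagram is \emph{even} if its class in $H=H_1(\bF;\BZ_2)$ is zero. We write $I$ for the geometric intersection number.

The algebra $\KF$ is spanned over $\BC$ by isotopy classes of framed links in $F\times[0,1]$, modulo the Kauffman relations. These say that a crossing equals $\zeta$ times its positive smoothing plus $\zeta^{-1}$ times its negative smoothing, and that a trivial component equals $-\zeta^2-\zeta^{-2}$. The product $xy$ is formed by stacking $x$ over $y$.

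\begin{theorem}\label{r.basic}
{\rm(a) \cite{SW}} The set $\cS$ is a $\BC$-basis of $\KF$.

{\rm(b) \cite{PS}} The algebra $\KF$ has no zero divisors.
\end{theorem}

On a sphere with at most three punctures every loop is peripheral. Then $\KF$ is commutative and our theorems are immediate, so we exclude these surfaces from now on. Put $r=3g-3+p$, except that $r=1$ for the closed torus, which we keep for the sake of Theorem \ref{thm.2}. Set
\[
m=\ord(\zeta^4),\qquad e=\ord(\zeta^2),\qquad N=e^g\,m^{r-g}.
\]
If $4\nmid\ord(\zeta)$, then $e=m$ is odd. Otherwise $e=2m$. So $N$ agrees with the number in Theorem \ref{thm.1}.

The peripheral loops generate a central polynomial subalgebra of $\KF$. Let $k$ be its fraction field, and let $A$ be obtained from $\KF$ by extending scalars from this subalgebra to $k$. Then $A$ is a domain with $k$-basis $\So$. In the notation of Section \ref{sec.alg}, we have $\tA=\tKF$ and $\tZ=\tZF$.

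\subsection{Coordinates and filtration}\label{sec.DT}
Fix a finite family of loops that fills $F$, and let $\ell(\al)$ be the sum of $I(\al,C)$ over the loops $C$ in this family. Let $A_L$ be the $k$-span of $\{\al\in\So\mid\ell(\al)\le L\}$. Smoothing crossings away from a loop $C$ creates no intersections with $C$. So every diagram $\gamma$ occurring in a product $\al\beta$ satisfies
\begin{equation}\label{eq.sub}
I(\gamma,C)\le I(\al,C)+I(\beta,C).
\end{equation}
In particular $A_LA_{L'}\subset A_{L+L'}$.

A \emph{pants decomposition} $\cP=(P_1,\dots,P_r)$ is a family of $r$ disjoint, pairwise non-isotopic, non-peripheral loops. Given $\cP$, let $\Gamma\subset\BZ^r$ be the lattice of vectors $\bn$ whose entries have even sum around every pair of pants. Here a puncture contributes $0$, and a curve that bounds the pair of pants twice is counted twice. For the torus $\Gamma=\BZ$.

\begin{theorem}[Dehn, Thurston]\label{r.DT}
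{\rm(a)} There is a bijection $(\bn,\bt)\mapsto S(\bn,\bt)$ from
\[
\{(\bn,\bt)\in\Gamma\times\BZ^r\mid n_i\ge0,\ \text{and}\ t_i\ge0\ \text{whenever}\ n_i=0\}
\]
onto $\So$, with $I(S(\bn,\bt),P_i)=n_i$. Outside annuli around the $P_i$, the diagram $S(\bn,\bt)$ depends only on $\bn$. If $n_i>0$, it meets the $i$-th annulus in $n_i$ parallel arcs running from one side to the other, twisted so that their ends are shifted by $t_i$ places. If $n_i=0$, it meets the annulus in $t_i$ copies of $P_i$.

{\rm(b)} The function $\ell(S(\bn,\bt))$ extends to a continuous function on $\BR_{\ge0}^r\times\BR^r$ which is homogeneous of degree one and positive away from the origin.
\end{theorem}

See \cite[Theorems 1.2.1 and 3.1.1]{PH}, and also \cite{FLP,LS}. Part (b) expresses that the same coordinates parametrize compactly supported measured laminations, on which intersection numbers are continuous. On the torus, $(n,t)$ is the homology class up to sign.

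\subsection{Counting diagrams}
By the density of a subset of $\So$ we mean the density of its $k$-span.

\begin{lemma}\label{r.count}
{\rm(a)} There is $c>0$ such that $\dim_kA_L\sim cL^{2r}$. In particular \eqref{eq.slow} holds.

{\rm(b)} The diagrams $S(\bn,\bt)$ with $\bn\in e\BZ^r$ have density $1/N$.

{\rm(c)} The even diagrams have density $2^{-2g}$.
\end{lemma}

\begin{proof}
By Theorem \ref{r.DT}(b), the set $U=\{\ell\le1\}\subset\BR_{\ge0}^r\times\BR^r$ is compact, has positive volume, and has boundary of measure zero. Let $\Gamma'\subset\Gamma$ have finite index. Counting lattice points in the dilate $LU$, of which only $O(L^{2r-1})$ have some $n_i=0$, gives
\[
\bigl|\{S(\bn,\bt)\in A_L\mid\bn\in\Gamma'\}\bigr|\sim\frac{\vol(U)}{[\BZ^r:\Gamma']}\,L^{2r}.
\]
This proves (a). It also reduces (b) to the equality $[\Gamma:\Gamma\cap e\BZ^r]=N$.

The lattice $\Gamma$ contains $2\BZ^r$, and $\Gamma/2\BZ^r$ is the space of $\BZ_2$-cycles of the graph dual to $\cP$. This graph has first Betti number $g$. So the image of $\Gamma$ in $(\BZ/e\BZ)^r$ has order $m^r$ when $e=m$ is odd, and order $2^gm^r$ when $e=2m$. This proves (b).

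The Kauffman relations preserve classes in $H$, so there is a grading $A=\bigoplus_{h\in H}A^h$. Choose $u$ such that each $h\in H$ is the class of a diagram in $A_u$. Multiplication by this diagram is injective, and maps $A^h$ to $A^0$ and $A^0$ to $A^h$. Thus
\[
\dim_kA^h_{L-u}\le\dim_kA^0_L\le\dim_kA^h_{L+u}.
\]
Summing over the $2^{2g}$ classes $h$ proves (c).
\end{proof}

\subsection{Multiplication by a loop}
Let $\bd_i$ be the $i$-th standard basis vector of $\BZ^r$.

\begin{lemma}\label{r.annulus}
Suppose $n_i>0$. With a suitable choice of the positive direction of twisting,
\begin{align*}
P_i\,S(\bn,\bt)&\equiv\zeta^{n_i}S(\bn,\bt+\bd_i)+\zeta^{-n_i}S(\bn,\bt-\bd_i),\\
S(\bn,\bt)\,P_i&\equiv\zeta^{-n_i}S(\bn,\bt+\bd_i)+\zeta^{n_i}S(\bn,\bt-\bd_i)
\end{align*}
modulo the span of the $S(\bn',\bt')$ with $n'_i<n_i$ and $n'_j\le n_j$ for all $j$.
\end{lemma}

\begin{proof}
There are $n_i$ crossings, all in the annulus around $P_i$. Smoothing all of them in the same way shifts the ends of the arcs by one place, which gives the two displayed terms. In any other smoothing, two consecutive crossings are smoothed in opposite ways. The segment of $P_i$ between them then lies on an arc with both ends on the same side of the annulus, so fewer than $n_i$ arcs run across it. Nothing changes outside the annulus. Reversing the order of the factors exchanges positive and negative smoothings.
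\end{proof}

\subsection{Chebyshev basis}\label{sec.cheb}
The Chebyshev polynomial $T_l$ is determined by $T_l(x+x^{-1})=x^l+x^{-l}$. It has the parity of $l$, and $T_l\circ T_m=T_{lm}$. Write $\al\in\cS$ as $\prod_jC_j^{l_j}$, where the $C_j$ are disjoint, pairwise non-isotopic loops and $l_j\ge1$. Put
\[
T(\al)=\prod_jT_{l_j}(C_j).
\]
This is $\al$ plus a combination of its proper subdiagrams. Hence the $T(\al)$ form a $\BC$-basis of $\KF$, and those with $\al\in\So$ and $\ell(\al)\le L$ form a $k$-basis of $A_L$.

Let $\Sz\subset\cS$ be the set of diagrams whose non-peripheral part is $\beta^m$ for some $\beta\in\So$, with $\beta$ required to be even when $e=2m$.

\begin{lemma}[\cite{BW,Le}]\label{r.cheb}
If $\al\in\Sz$, then $T(\al)$ is central.
\end{lemma}

\begin{proof}
Put $\epsilon=\zeta^{2m}$, which is $1$ if $e=m$ and $-1$ if $e=2m$. Consider a single arc running across an annulus with core $C$, and let $y^j$ denote this arc twisted $j$ times. By the Kauffman relation, placing $C$ above the arc acts as multiplication by $\zeta y+\zeta^{-1}y^{-1}$. Placing $C$ below acts as multiplication by $\zeta^{-1}y+\zeta y^{-1}$. Now
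\[
T_m(\zeta y+\zeta^{-1}y^{-1})=\zeta^my^m+\zeta^{-m}y^{-m}=\epsilon\,T_m(\zeta^{-1}y+\zeta y^{-1}).
\]
So moving $T_m(C)$ down past one arc multiplies a skein by $\epsilon$.

Given a diagram $\gamma$, put its arcs across the annulus at different heights and pass them one at a time. This gives $T_m(C)\gamma=\epsilon^{I(C,\gamma)}\gamma\,T_m(C)$. Since $T_{lm}=T_l\circ T_m$ and $T_l$ has the parity of $l$, we get
\[
T(\beta^m)\,\gamma=\epsilon^{I(\beta,\gamma)}\,\gamma\,T(\beta^m).
\]
The sign is $+1$ if $e=m$ or if $\beta$ is even. Peripheral factors are central in any case.
\end{proof}

\section{Dimension over the center}\label{sec.dim}

\subsection{Statement of the result}
The following contains Theorem \ref{thm.1}.

\begin{theorem}\label{thm.dim}
One has $\dim_{\ZF}\KF=N^2$. For every pants decomposition $\cP$, the algebra $\Cz(\cP)$ is a field of dimension $N$ over $\tZF$ and is its own centralizer in $\tKF$.
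\end{theorem}

\subsection{Skeins commuting with a pants curve}
Fix $\cP$. The \emph{lead diagram} of a non-zero $x\in A$ is the diagram $S(\bn,\bt)$ occurring in $x$ for which $(\bn,\bt)$ is lexicographically largest.

\begin{lemma}\label{r.commute}
If $x$ commutes with $P_i$ and has lead diagram $S(\bn,\bt)$, then $e$ divides $n_i$.
\end{lemma}

\begin{proof}
We may assume $n_i>0$. Let $c\ne0$ be the coefficient of $S(\bn,\bt)$ in $x$. By Lemma \ref{r.annulus}, no smaller diagram contributes to the coefficient of $S(\bn,\bt+\bd_i)$ in $P_ix-xP_i$. This coefficient is therefore $c\,(\zeta^{n_i}-\zeta^{-n_i})$. It vanishes, so $\zeta^{2n_i}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.dim}}
We have $\ell(\beta^m)=m\,\ell(\beta)$. By Lemma \ref{r.count}(a) and (c), the set $\Sz\cap\So$ has density $m^{-2r}$ if $e=m$, and $2^{-2g}m^{-2r}$ if $e=2m$. In both cases this is $1/N^2$. The corresponding elements $T(\al)$ span a subspace of the same density, which lies in $Z$ by Lemma \ref{r.cheb}. So Proposition \ref{r.density} applies, and $1/d=\rho(Z)\ge1/N^2$. That is,
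\[
d\le N^2 .
\]

In particular $\tA$ is a finite-dimensional division algebra, and its commutative subalgebra $E=\Cz(\cP)$ is a field. Let $E'\supset E$ be the centralizer of $E$. Consider the projection of $A$ that keeps the diagrams $S(\bn,\bt)$ with $\bn\in e\BZ^r$ and kills the others. It preserves each $A_L$, and it is injective on $E'\cap A$ by Lemma \ref{r.commute}. Hence $\rho(E')\le1/N$ by Lemma \ref{r.count}(b). By (A2) and Proposition \ref{r.density},
\[
\dim_{\tZ}E=\frac{d}{\dim_{\tZ}E'}=\frac1{\rho(E')}\ge N .
\]
Therefore
\[
N^2\le(\dim_{\tZ}E)^2\le\dim_{\tZ}E\cdot\dim_{\tZ}E'=d\le N^2 .
\]
Equality holds throughout, so $d=N^2$, $\dim_{\tZ}E=N$ and $E=E'$. \qed

\begin{remark}
If one quotes the description of the center from \cite{FKL1}, as is done in \cite{FKL2}, then $\rho(Z)=1/N^2$ exactly. The first paragraph of the proof then already gives Theorem \ref{thm.1}.
\end{remark}

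\section{The reduced trace and the center}\label{sec.trace}

In this section we use the equality $\dim_{\tZ}\Cz(\cP)=N$ to move the computation of the trace to a field of rational functions. Following \cite{FKL2}, the \emph{reduced trace} of an element of a finite-dimensional algebra is the trace of left multiplication by that element, divided by the dimension of the algebra. Let $\tr$ be the reduced trace of $\tKF$ over $\tZF$.

\begin{theorem}\label{thm.trace}
For $\al\in\cS$ one has $\tr(T(\al))=T(\al)$ if $\al\in\Sz$, and $\tr(T(\al))=0$ otherwise.
\end{theorem}

\begin{proof}
The first case follows from Lemma \ref{r.cheb}. Suppose $\al\notin\Sz$. Peripheral factors are scalars, so we may assume that $\al=P^{\ba}=\prod_iP_i^{a_i}$ for some pants decomposition $\cP$ and some $\ba\in\BN^r$. Since $\tA$ is a vector space over $E=\Cz(\cP)$, the restriction of $\tr$ to $E$ is the reduced trace of $E$ over $\tZ$.

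Let $\Lambda\subset\BZ^r$ be the lattice of vectors $m\bb$ with $\bb\in\BZ^r$, subject to $\sum_ib_i[P_i]=0$ in $H$ when $e=2m$. A monomial in the $P_i$ lies in $\Sz$ exactly when its exponent lies in $\Lambda$. Thus $\ba\notin\Lambda$. The classes $[P_i]$ span an isotropic subspace of $H$, which has dimension at most $g$. Hence $[\BZ^r:\Lambda]\le N$.

Let $M=k(x_1,\dots,x_r)$, and let $M_0$ be the subfield generated over $k$ by the monomials $x^{\bb}$ with $\bb\in\Lambda$. The group $W=\{\pm1\}^r$ acts on $M$ by inverting variables. Since $2m\BZ^r\subset\Lambda\subset m\BZ^r$, it preserves $M_0$ and acts faithfully on it. Galois theory gives
\[
M=M^WM_0,\qquad[M^W:M_0^W]=[M:M_0]=[\BZ^r:\Lambda]\le N .
\]
The $P_i$ are algebraically independent over $k$ by Theorem \ref{r.basic}(a). Setting $P_i=x_i+x_i^{-1}$ identifies $M^W$ with the subfield $k(P_1,\dots,P_r)$ of $E$. Under this identification, $T(P^{\bb})$ is the sum of the monomials in the $W$-orbit of $x^{\bb}$. The orbit sums with $\bb\in\Lambda$ generate the field $M_0^W$ over $k$, so $M_0^W\subset\tZ$ by Lemma \ref{r.cheb}.

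Let $\cB$ be a basis of $M^W$ over $M_0^W$. It spans $M$ over $M_0$, and it spans $E$ over $\tZ$. It is a basis in both cases, since $|\cB|=[M:M_0]\le N=\dim_{\tZ}E$. Multiplication by $T(\al)$ has the same matrix in all three extensions, so its trace can be computed in $M$ over $M_0$.

Now $M$ is a direct sum of lines $M_0\,x^{\bb}$ indexed by $\BZ^r/\Lambda$. A monomial whose exponent is not in $\Lambda$ permutes these lines and fixes none of them, so it has trace zero. All the monomials in $T(\al)$ are of this kind.
\end{proof}

\begin{cor}[\cite{FKL1}]
The elements $T(\al)$ with $\al\in\Sz$ form a $\BC$-basis of $\ZF$.
\end{cor}

\begin{proof}
They are central and linearly independent. Every $z\in\ZF$ equals $\tr(z)$, which lies in their span.
\end{proof}

\section{Splitting by two pants decompositions}\label{sec.split}

In this section $F$ has negative Euler characteristic. We obtain $\cQ$ from $\cP$ by changing one curve at a time. Together with Theorem \ref{thm.dim}, the following gives Theorem \ref{thm.3}.

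\begin{theorem}\label{thm.split}
There are pants decompositions $\cP$ and $\cQ$ such that, for every root of unity $\zeta$, the multiplication map $\psi:\Cz(\cP)\otimes_{\tZ}\Cz(\cQ)\to\tA$ is bijective.
\end{theorem}

\subsection{Elementary moves}
Let $P$ be a curve of a pants decomposition. Cut $F$ along the other curves, and let $\Sigma$ be the piece containing $P$. Put $\iota=1$ if $\Sigma$ is a one-holed torus, and $\iota=2$ if it is a four-holed sphere. An \emph{elementary move} replaces $P$ by a loop $Q\subset\Sigma$ with $I(P,Q)=\iota$. Let $s=\ord(\zeta^{2\iota})$, which is $e$ in the first case and $m$ in the second.

\begin{lemma}\label{r.move}
The elements $1,Q,\dots,Q^{s-1}$ are left linearly independent over the centralizer $G$ of $P$ in $\tA$.
\end{lemma}

\begin{proof}
Let $B\subset A$ be the subalgebra spanned by the diagrams in $\Sigma$. We first prove independence over $G\cap B$.

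The boundary curves of $\Sigma$ generate a central polynomial subalgebra of $B$. Over it, $B$ is free with basis the diagrams $\la a,b\ra=\la-a,-b\ra$, where $(a,b)\in\BZ^2$, consisting of $\gcd(a,b)$ parallel loops of slope $b/a$. Choose slopes so that $P=\la1,0\ra$ and $Q=\la0,1\ra$. Then $\la a,b\ra$ has intersection number $\iota|b|$ with $P$ and $\iota|a|$ with $Q$. For $0\ne x\in B$, let $\deg x$ be the largest $|b|$ occurring in $x$. We claim that
\begin{equation}\label{eq.deg}
\deg(xQ)=\deg x+1 .
\end{equation}

The inequality $\le$ follows from \eqref{eq.sub}. For $a\ne0$, Lemma \ref{r.annulus} applied to $Q$ shows that $\la a,b\ra Q$ is a combination of $\la a,b+1\ra$ and $\la a,b-1\ra$ with non-zero coefficients, plus terms $\la a',b'\ra$ with $|a'|<|a|$. Also $\la0,b\ra Q=\la0,b+1\ra$ for $b\ge0$. Among the terms $\la a,b\ra$ of $x$ with $b=\deg x$, choose one with $|a|$ maximal. It is the only term of $x$ that contributes to the coefficient of $\la a,b+1\ra$ in $xQ$, and its contribution is non-zero. This proves \eqref{eq.deg}.

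If $0\ne c\in G\cap B$, then $e$ divides $\iota\deg c$ by Lemma \ref{r.commute}. Equivalently, $s$ divides $\deg c$. By \eqref{eq.deg}, the non-zero summands of $\sum_{j<s}c_jQ^j$ have distinct degrees whenever all $c_j\in G\cap B$. This proves independence over $G\cap B$.

As a subring of $\tA$, the domain $B$ satisfies a polynomial identity. By Posner's theorem \cite[Theorem 13.6.5]{MR}, inverting the non-zero central elements of such a domain gives a division ring. Call it $\tB\subset\tA$. Clearing denominators shows that the $Q^j$ with $j<s$ are independent over the division ring $G_0=G\cap\tB$.

Let $\{w_i\}$ be a basis of $G$ as a right $G_0$-vector space. The $w_i$ remain right independent over $\tB$. Indeed, take a shortest non-trivial relation $\sum_iw_iy_i=0$ with $y_i\in\tB$, normalized so that one $y_i$ is $1$. Its commutator with $P$ is a shorter relation. So every $y_i$ commutes with $P$ and lies in $G_0$, a contradiction.

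Finally, suppose $\sum_{j<s}c_jQ^j=0$ with $c_j\in G$. Write $c_j=\sum_iw_ic_{ij}$ with $c_{ij}\in G_0$. Then $\sum_jc_{ij}Q^j=0$ for each $i$, and so all $c_{ij}$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm.split}}
Choose $\cP$ so that $P_1,\dots,P_g$ lie in $g$ disjoint one-holed tori cut off by the remaining curves. Replace $P_1,\dots,P_r$, in this order, by $Q_1,\dots,Q_r$ through elementary moves, and let $\cQ=(Q_1,\dots,Q_r)$. These choices do not involve $\zeta$. The number $s_j$ attached to the $j$-th move equals $e$ for $j\le g$, and it is at least $m$ for every $j$.

Let $V_j$ be the left $\Cz(\cP)$-span of the monomials in $Q_1,\dots,Q_j$, with $V_0=\Cz(\cP)$. The loops $Q_1,\dots,Q_{j-1}$ are disjoint from $P_j$, so $V_{j-1}$ centralizes $P_j$. By Lemma \ref{r.move}, $V_j$ contains the direct sum of the spaces $V_{j-1}Q_j^a$ for $0\le a<s_j$. Hence
\[
\dim_{\tZ}V_r\ge s_1\cdots s_r\dim_{\tZ}V_0\ge e^gm^{r-g}N=N^2 .
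\]
The space $V_r$ is the image of $\psi$. By Theorem \ref{thm.dim}, the source and the target of $\psi$ both have dimension $N^2$. So $\psi$ is bijective. \qed

\end{document}
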